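# A direct proof of the bandwidth estimate for Laplacians on periodic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badanin, Korotyaev and Saburova bounded the total length of the spectral bands of a periodic graph by a weighted count of the edges leaving a cell. The known proofs enclose the Floquet matrices between two constant matrices and apply Weyl's monotonicity theorem. We give a one-paragraph proof that does neither: choose one test vector per band, make these vectors orthonormal, and apply Cauchy–Schwarz. The argument also sharpens the estimate.

## 1. The theorem and its known proofs

Let $\Gamma$ be a connected, locally finite, $\mathbb Z^d$-periodic graph with vertices $(j,p)$, where $1\le j\le\nu$ and $p\in\mathbb Z^d$. Loops and multiple edges are allowed, and every edge has two orientations.

An oriented edge $e:j\to k$ of the fundamental graph $\Gamma_0=\Gamma/\mathbb Z^d$ represents the edges from $(j,p)$ to $(k,p+\tau(e))$. It is a *bridge* if its index $\tau(e)\in\mathbb Z^d$ is nonzero. Let $\kappa_j$ be the number of oriented edges leaving $j$, and put $w_e=(\kappa_j\kappa_k)^{-1/2}$. The Laplacian and its Hermitian Floquet matrices are
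$$
(\Delta f)(j,p)=\sum_k\sum_{e:j\to k}w_e\,f(k,p+\tau(e)),\qquad
\Delta(\theta)_{jk}=\sum_{e:j\to k}w_e\,e^{i\tau(e)\cdot\theta},
$$
where $\theta\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. With $b_{jk}$ the number of bridges from $j$ to $k$, set
$$
\beta=\sum_{e\text{ a bridge}}w_e=\sum_{j,k=1}^{\nu}\frac{b_{jk}}{\sqrt{\kappa_j\kappa_k}}.
$$

A *flat band* is an eigenvalue common to all the $\Delta(\theta)$. Remove the $r$ flat bands, counted with multiplicity, and order the remaining eigenvalues as $\lambda_1(\theta)\ge\dots\ge\lambda_{\nu-r}(\theta)$. These functions are continuous, and their ranges are the bands $\sigma_n$. We write $|\cdot|$ for Lebesgue measure.

The following is [1, Theorem 1.3], stated there for $d=2$. It contains that paper's main estimate, valid for every periodic graph. The paper's separate results on special classes of graphs are not treated here.

**Theorem 1 (Badanin–Korotyaev–Saburova).**

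1. For every $\Gamma$,
$$
|\sigma(\Delta)|\le\sum_{n=1}^{\nu-r}|\sigma_n|\le2\beta. \tag{1}
$$
2. For every $\nu\ge2$ there is a $\mathbb Z^2$-periodic graph for which all three quantities in (1) equal $8/(\nu+3)$. Thus (1) is sharp, and $|\sigma(\Delta)|$ can be arbitrarily small.
3. If $\Gamma_0$ is bipartite and $\nu$ is odd, then $0$ is a flat band.

### Previous work

The substance of the theorem is the upper bound $2\beta$. The simplest proof known to me is Kutsenko's bracketing argument [2, 3], which is also the one used in [1]. It has four steps.

1. Split off a constant part $\Delta_0$ and construct a constant majorant $B$ for the remainder.
2. Prove the operator inequalities $\Delta_0-B\le\Delta(\theta)\le\Delta_0+B$. This is done with matrix absolute values in [1, 2] and the polar decomposition in [3]. For graphs, a direct estimate of the quadratic form also works.
3. Apply Weyl's monotonicity theorem, a consequence of the Courant–Fischer principle, to enclose each band between eigenvalues of $\Delta_0\pm B$.
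4. Sum the lengths of the enclosing intervals by taking traces.

Later work extends the estimate to Schrödinger and magnetic operators and minimizes the number of bridges [4, 5, 6]. Other comparison operators appear in [7, 8, 9]. These are also bracketing arguments. Saburova [10] estimates individual bands by differentiating eigenvalues, but that estimate contains additional factors and does not give (1).

### What is new

Section 2 proves the upper bound with no comparison matrices, no operator inequalities and no eigenvalue comparison theorem. It uses only diagonalization of a Hermitian matrix, a dimension count and Cauchy–Schwarz. The whole argument is about as long as a proof of the monotonicity theorem quoted in step 3.

Section 3 proves the remaining assertions of Theorem 1, using no result from [1]. Section 4 is not needed for Theorem 1. It sharpens (1), and shows that for general matrix families the new method is never weaker than steps 1–4 and is sometimes strictly stronger. Unlike bracketing, it does not locate individual bands, which Theorem 1 does not require.

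Choosing orthonormal vectors from subspaces of increasing dimension is a classical device, familiar from Wielandt's work on sums of eigenvalues [11]. Here each subspace comes from a *different* Floquet matrix. To my knowledge, this application is new.

## 2. Proof of the upper bound

Let $E_1(\theta)\ge\dots\ge E_\nu(\theta)$ be all the eigenvalues of $\Delta(\theta)$. We show that
$$
S:=\sum_{n=1}^{\nu}(\max E_n-\min E_n)\le2\beta. \tag{2}
$$

**Proof.** Let $\theta_n$ maximize $E_n$. For $n=1,\dots,\nu$ in turn, choose a unit vector $x_n$ in the span of the top $n$ eigenvectors of $\Delta(\theta_n)$, orthogonal to $x_1,\dots,x_{n-1}$. This is possible because it imposes $n-1$ linear conditions on an $n$-dimensional space. Then $\max E_n\le x_n^*\Delta(\theta_n)x_n$, so
$$
\sum_n\max E_n\le\sum_{e:j\to k}w_e\sum_n e^{i\tau(e)\cdot\theta_n}\,\overline{x_n(j)}\,x_n(k), \tag{3}
$$
where $e$ runs over all oriented edges of $\Gamma_0$. The matrix with columns $x_n$ is unitary, so its rows are orthonormal. Hence the inner sum equals $\delta_{jk}$ if $e$ is not a bridge. If $e$ is a bridge, it has modulus at most $1$ by Cauchy–Schwarz. Thus $\sum_n\max E_n\le c+\beta$, where $c$ is the total weight of the oriented loops of index zero. The same argument for $-\Delta(\theta)$ gives $-\sum_n\min E_n\le-c+\beta$. Add the two inequalities. ∎

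## 3. The remaining assertions

### The labelling of bands does not matter

We check that $S=\sum_{n\le\nu-r}|\sigma_n|$. A bracketing proof needs this too, since monotonicity concerns the fully ordered eigenvalues.

Fix $t\in\mathbb R$. The sets $\{\theta:\lambda_n(\theta)\ge t\}$ are nested, and the corresponding set for a flat band is empty or the whole torus. So the number of bands, flat ones included, with upper endpoint at least $t$ equals
$$
\max_\theta\ \#\{\text{eigenvalues of }\Delta(\theta)\text{ that are}\ge t\}.
$$
The same holds for the ranges of the $E_n$. The two labellings therefore have the same upper endpoints with multiplicity, and likewise the same lower endpoints. Flat bands have length zero, so the claim follows.

### The first inequality in (1)

The Fourier series $\hat f(j,\theta)=\sum_pf(j,p)e^{-ip\cdot\theta}$ identifies $\ell^2(\Gamma)$ unitarily with $L^2(\mathbb T^d;\mathbb C^\nu)$, with normalized measure. It turns a shift by $\tau$ into multiplication by $e^{i\tau\cdot\theta}$, and hence $\Delta$ into multiplication by $\Delta(\theta)$.

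If $t$ is not an eigenvalue of any $\Delta(\theta)$, then $(\Delta(\theta)-t)^{-1}$ is continuous and so bounded. Thus $t\notin\sigma(\Delta)$. Conversely, an eigenvector of $\Delta(\theta_0)$, multiplied by normalized indicators of shrinking balls about $\theta_0$, gives approximate eigenvectors of $\Delta$. Therefore
$$
\sigma(\Delta)=\bigcup_nE_n(\mathbb T^d), \tag{4}
$$
and $|\sigma(\Delta)|\le S$. This completes part 1.

### Part 2

We use the example from [1]. Attach $\nu-1$ pendant vertices to each vertex of the square lattice, inside its own cell. The lattice vertex, numbered $\nu$, has degree $\nu+3$. The only bridges are its four oriented loops, so $\beta=4/(\nu+3)$. Put $q=1-\beta=(\nu-1)/(\nu+3)$.

For $\lambda\ne0$, the equation $\Delta(\theta)x=\lambda x$ at a pendant vertex reads $x(j)=x(\nu)/(\lambda\sqrt{\nu+3})$. Substituting this at vertex $\nu$ shows that $\lambda$ is an eigenvalue exactly when
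$$
\lambda-\frac q\lambda=\frac\beta2(\cos\theta_1+\cos\theta_2).
$$
The right side ranges over $[-\beta,\beta]$. The left side is odd, increases on $(0,\infty)$, and takes the values $-\beta$ at $q$ and $\beta$ at $1$. By (4),
$$
\sigma(\Delta)\setminus\{0\}=[-1,-q]\cup[q,1].
$$
This set has measure $2\beta=8/(\nu+3)$, so equality holds throughout (1).

### Part 3

Since $\nu$ is odd, the two classes of $\Gamma_0$ have sizes $a>b$. Each $\Delta(\theta)$ maps vectors supported on the larger class to vectors supported on the smaller one. It therefore has a nonzero kernel, and $0$ is a flat band.

The same count shows that $0$ is an eigenvalue of $\Delta$ of infinite multiplicity. Let $R=\max_e\|\tau(e)\|_\infty$. Functions on the larger class in a cube of $L^d$ cells are mapped into a space of dimension at most $b(L+2R)^d$. Hence
$$
\dim\ker\Delta\ge aL^d-b(L+2R)^d\longrightarrow\infty.
$$
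This completes the proof of Theorem 1. ∎

## 4. What else the argument gives

### A sharper estimate

**Corollary 2.** With $K=\sum_j\kappa_j$,
$$
\sum_{n=1}^{\nu-r}|\sigma_n|\le2\beta-\frac1{2K}\sum_{j,k}\frac{b_{jk}}{\sqrt{\kappa_j\kappa_k}}\bigl(\sqrt{\kappa_j}-\sqrt{\kappa_k}\bigr)^2 .
$$
In particular, the bound $2\beta$ can be attained only if every bridge joins vertices of equal degree.

**Proof.** Let $D=\operatorname{diag}(\kappa_j)$. The absolute row sums of $D^{-1/2}\Delta(\theta)D^{1/2}$ are at most $1$, so $E_1(\theta)\le1$. Also, $\Delta(0)$ fixes the vector $(\sqrt{\kappa_j})_j$. In Section 2 we may therefore take $\theta_1=0$ and $x_1(j)=\sqrt{\kappa_j/K}$. For the bridges in (3), replace Cauchy–Schwarz by
$$
\sum_n|x_n(j)||x_n(k)|
=1-\frac12\sum_n\bigl(|x_n(j)|-|x_n(k)|\bigr)^2
\le1-\frac{(\sqrt{\kappa_j}-\sqrt{\kappa_k})^2}{2K}.
$$
Leave the estimate for $-\Delta(\theta)$ unchanged. ∎

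### General matrix families

Let $\mathcal W$ be a nonempty compact set of Hermitian $\nu\times\nu$ matrices, and let $E_n(W)$ be the $n$-th largest eigenvalue of $W$. Define
$$
S(\mathcal W)=\sum_n\Bigl(\max_{\mathcal W}E_n-\min_{\mathcal W}E_n\Bigr),\qquad
P(\mathcal W)=\max\sum_nx_n^*W_nx_n.
$$
The last maximum is over all orthonormal bases $(x_n)$ and all $W_1,\dots,W_\nu\in\mathcal W$.

**Proposition 3.** For every Hermitian matrix $C$,
$$
S(C+\mathcal W)\le P(\mathcal W)+P(-\mathcal W). \tag{5}
$$
If $\mathcal W=-\mathcal W$, this is the best possible bound independent of $C$:
$$
\sup_CS(C+\mathcal W)=2P(\mathcal W).
$$

**Proof.** Let $W_n$ maximize $E_n(C+W)$, and choose $x_n$ as in Section 2. Then
$$
\sum_nE_n(C+W_n)\le\sum_nx_n^*(C+W_n)x_n\le\operatorname{tr}C+P(\mathcal W).
$$
Adding the corresponding inequality for $-C$ and $-\mathcal W$ gives (5).

For the last claim, let $(x_n)$ and $(W_n)$ attain $P(\mathcal W)$, and put $C_0=-\sum_nn\,x_nx_n^*$. Its eigenvalues are simple, so the first-order perturbation formula [12, Chapter II] gives
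$$
E_n(C_0+\varepsilon W)=-n+\varepsilon\,x_n^*Wx_n+O(\varepsilon^2).
$$
For $C=C_0/\varepsilon$ with $\varepsilon\downarrow0$, it follows that
$$
S(C+\mathcal W)\ge\sum_n\bigl(E_n(C+W_n)-E_n(C-W_n)\bigr)\longrightarrow2P(\mathcal W).\qquad∎
$$

For example, suppose that $|W_{jk}|\le\rho_{jk}$ for all $W\in\mathcal W$. Cauchy–Schwarz on the rows, as in Section 2, gives
$$
S(C+\mathcal W)\le2\sum_{j,k}\rho_{jk}.
$$
So the proof applies equally with periodic edge weights, electric potentials and magnetic phases.

### Comparison with bracketing

If $M_-\le W\le M_+$ for all $W\in\mathcal W$, then $P(\mathcal W)\le\operatorname{tr}M_+$ and $P(-\mathcal W)\le-\operatorname{tr}M_-$. Thus (5) always implies the bracketing bound $\operatorname{tr}(M_+-M_-)$.

It can be strictly better, as the "trine" configuration from quantum detection theory shows (cf. [13]). Let $Q_1,Q_2,Q_3$ be the orthogonal projections in $\mathbb C^2$ onto three real unit vectors at mutual angles $120^\circ$. Then $\sum_iQ_i=\frac32I$, and $\|Q_i-Q_j\|=\sqrt3/2$ for $i\ne j$. Take $\mathcal W=\{\pm Q_1,\pm Q_2,\pm Q_3\}$.

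Any majorant satisfies $\operatorname{tr}(M_+Q_i)\ge1$ for each $i$. Summing gives $\operatorname{tr}M_+\ge2$, and similarly $\operatorname{tr}M_-\le-2$. So no pair of constant matrices enclosing this family gives a bound below $4$.

On the other hand, for an orthonormal basis $x,y$,
$$
x^*Q_ix+y^*Q_jy=1+x^*(Q_i-Q_j)x\le1+\frac{\sqrt3}2,
$$
and replacing either projection by its negative cannot increase the left side. Hence (5) gives $S(C+\mathcal W)\le2+\sqrt3<4$ for every $C$.

## References

1. A. Badanin, E. Korotyaev, N. Saburova, *Laplacians on periodic discrete graphs*, arXiv:1301.6896.
2. A. Kutsenko, *Sharp spectral estimates for periodic matrix-valued Jacobi operators*, arXiv:1007.5412.
3. A. Kutsenko, *On the measure of the spectrum of direct integrals*, arXiv:1212.0235.
4. E. Korotyaev, N. Saburova, *Schrödinger operators on periodic discrete graphs*, J. Math. Anal. Appl. 420 (2014), 576–611.
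5. E. Korotyaev, N. Saburova, *Invariants for Laplacians on periodic graphs*, arXiv:1802.00686.
6. E. Korotyaev, N. Saburova, *Invariants of magnetic Laplacians on periodic graphs*, arXiv:1808.07762.
7. F. Lledó, O. Post, *Eigenvalue bracketing for discrete and metric graphs*, arXiv:0804.1076.
8. E. Korotyaev, N. Saburova, *Spectral band localization for Schrödinger operators on discrete periodic graphs*, Proc. Amer. Math. Soc. 143 (2015), 3951–3967.
9. J. S. Fabila-Carrasco, F. Lledó, O. Post, *Spectral gaps and discrete magnetic Laplacians*, arXiv:1710.01157.
10. N. Saburova, *On the measure of spectra for discrete Schrödinger operators on periodic graphs*, arXiv:2603.29898.
11. H. Wielandt, *An extremum property of sums of eigenvalues*, Proc. Amer. Math. Soc. 6 (1955), 106–110.
12. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1995.
13. A. S. Holevo, *Statistical decision theory for quantum systems*, J. Multivariate Anal. 3 (1973), 337–394.
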